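\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Im{\mathrm{Im}}
\def\KK{\mathbb{K}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\SH{\mathrm{SH}}
\def\CSH{\mathrm{CSH}}
\def\MH{\mathrm{MH}}
\def\Symp{\mathrm{Symp}}
\def\HH{\mathcal{H}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Spectral homology, short paths and billiards]{Spectral homology of metric spaces, short paths and billiards}
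\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any subset $X$ of a Banach space we show that the length-filtered nerve of $X$ is weakly equivalent to the space of paths that meet $X$, filtered by length. We use this to prove that the spectral homology of a compact submanifold of a Euclidean space is a Morse homology of billiard trajectories. We also identify a cyclic version of spectral homology with filtered symplectic homology.

For a closed Riemannian manifold we show that spectral homology is carried by chains of cut points, and we obtain a sharp vanishing line. For a compact rank one symmetric space $M$ we find the homotopy type of the filtered nerve at all scales: it is an iterated join of copies of $M$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

For a metric space $X$ denote by $N_{<\ell}(X)$ the simplicial set of tuples $(x_0,\dots,x_p)$ whose length $\sum_i d(x_{i-1},x_i)$ is less than $\ell$. This filtered nerve and its non-strict version underlie the magnitude homology of Hepworth--Willerton and Leinster--Shulman \cite{HW,LS}, the blurred magnitude homology \cite{Ot,GH} and, for graphs, the magnitude-path spectral sequence \cite{As}. Ivanov \cite{Iv} gathered these invariants into one family $\SH^r_{n,I}(X)$, the spectral homology. It depends on a degree $n$, an interval $I$ of lengths, and a real number $r\geq 0$ that replaces the page number. Its purpose is to extend the spectral sequence from graphs to continuous spaces.

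Little is known about what this extension measures. Magnitude homology, which is the case $r=0$, $I=\{\ell\}$, was computed by Kaneta and Yoshinaga \cite{KY} for subsets of $\RR^m$ and by Gomi \cite{Go} for a class of geodesic spaces. It only notices exact equalities between distances, and often has uncountable rank. For $r>0$, Ivanov described the groups $\SH^r_{0,I}$ and $\SH^r_{1,\{\ell\}}$, where $\ell>r$. He observed that for a long circular arc the only pair of points that survives in degree one is the pair of endpoints. Ivanov and Xu \cite{IX} proved that the filtered nerve is stable and that $N_{<\ell}(M)\simeq M$ for a compact Riemannian manifold and small $\ell$, and they found the first scale at which this fails for the circle. As far as we know, the homology of $N_{<\ell}$ has not been computed at all scales for any closed manifold of positive dimension.

In this paper we give a geometric description of spectral homology in all degrees and at all scales. We consider only symmetric finite distances.

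\subsection{The space of short paths}

Any metric space embeds isometrically into a Banach space $V$. For $X\subseteq V$ let $W_{<\ell}(X)$ be the space of paths $\gamma:[0,1]\to V$ of Sobolev class $W^{1,2}$ that have length less than $\ell$ and meet $X$. The endpoints are free. Our main tool is the following (Theorem \ref{th:model}).

\begin{theorem*}
For any subset $X$ of a Banach space there is a zigzag of weak equivalences $N_{<\ell}(X)\simeq W_{<\ell}(X)$, natural in $\ell$.
\end{theorem*}

No regularity of $X$ is needed. The theorem plays the same role as the description of Vietoris--Rips complexes by neighbourhoods in injective spaces, due to Lim, M\'emoli and Okutan \cite{LMO}.

\subsection{Billiards}

Let $X\subseteq \RR^m$ be a compact smooth submanifold, possibly with boundary, with the Euclidean distance. If $\dim X=m$, a \emph{trajectory} is a path of a billiard ball that leaves $X$ orthogonally, is reflected by $X$ several times, and finally hits $X$ orthogonally. The definition for other dimensions is in Subsection \ref{sub:trajectories}. A trajectory $c$ is a critical point of the length, regarded as a function of the vertices. If it is non-degenerate, has $k$ segments and has Morse index $\ind c$, we set $\deg c=k+\ind c$. Over a field $\KK$ we prove the following (Theorem \ref{th:billiards}).

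\begin{theorem*}
Let $0<a<b$ and $r\geq 0$.
\begin{enumerate}
\item If no trajectory with at most $n$ segments has length in $[a,b)$, then $\SH^r_{n,[a,b)}(X)=0$.
\item Assume that $r<a$, and that the trajectories with at most $n+1$ segments and length in $[a-r,b+r)$ are non-degenerate and have the same length $\ell\in[a,b)$. Then
\[
\SH^r_{n,[a,b)}(X)\cong \KK\cdot\{\text{trajectories of length $\ell$ and degree $n$}\}.
\]
\item If in addition $r>0$, then
\[
\SH^r_{n,\{\ell\}}(X)\cong \KK\cdot\{\text{trajectories of length $\ell$ and index $0$ with $n$ segments}\}.
\]
\end{enumerate}
\end{theorem*}

Thus, when all trajectories are non-degenerate, they correspond bijectively to the positive finite endpoints in the barcode of $H_*(N_{<\ell}(X))$ (Corollary \ref{cor:barcode}). Ivanov's surviving pair is the shortest trajectory of the arc (Example \ref{ex:arc}).

Morse theory of the length of polygons is a classical tool in billiards, see \cite{FT}. Irie \cite{Ir1} studied periodic trajectories by means of loops that meet the boundary of the table. What is new here is that such a theory is computed by the combinatorial nerve, which is defined from distances alone.

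\subsection{Riemannian manifolds}

For the intrinsic distance the role of trajectories is played by \emph{balanced chains}. These are sequences of cut points satisfying an equilibrium condition, in the spirit of the critical points of Grove and Shiohama \cite{GS}. The next statement combines Theorems \ref{th:riemannian} and \ref{th:cross}.

\begin{theorem*}
Let $M$ be a closed connected Riemannian manifold of dimension $m\geq 1$, and let $\ell>0$.
\begin{enumerate}
\item If $a>0$ and no balanced chain has length in $[a,b)$, then $\SH^r_{*,[a,b)}(M)=0$.
\item $H_n(N_{<\ell}(M))=0$ for $n\geq (m+1)\lceil \ell/\inj M\rceil$.
\item If $M$ is a compact rank one symmetric space of diameter $\delta$, then $N_{<\ell}(M)$ is weakly equivalent to the join of $\lceil \ell/\delta\rceil$ copies of $M$. For the unit sphere,
\[
N_{<\ell}(S^m)\simeq S^{(m+1)\lceil \ell/\pi\rceil-1}.
\]
\end{enumerate}
\end{theorem*}

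By (3), the bound in (2) is sharp for all $m$ and $\ell$. Part (3) is an analogue, in every dimension, of the theorem of Adamaszek and Adams \cite{AA} on the Vietoris--Rips complexes of the circle.

\subsection{Symplectic homology}

If the length of a tuple is replaced by its perimeter, we obtain the cyclic nerve of \cite{IX} and the cyclic spectral homology $\CSH^r_{n,I}$. We write $\Symp^{[a,b)}_*$ for filtered symplectic homology. The path space model and a theorem of Irie \cite{Ir2} give the following (Theorem \ref{th:symplectic}).

\begin{theorem*}
Equip $\RR^m$ with a norm, and let $B^*$ be the unit ball of the dual norm. For any non-empty compact $Q\subseteq\RR^m$ and $0<a<b$ we have, over $\ZZ/2$,
\[
\CSH^0_{n,[a,b)}(\RR^m\setminus Q)\cong \Symp^{[a,b)}_{n+1}(Q\times B^*).
\]
If $Q$ is a convex body, then $\RR^m\setminus Q$ can be replaced by $\partial Q$.
\end{theorem*}

\tableofcontents

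\section{The path space model}\label{sec:model}

\subsection{Reminder on spectral homology}

Let $X$ be a metric space. For $x=(x_0,\dots,x_p)$ we set $L(x)=\sum_{i=1}^p d(x_{i-1},x_i)$. The simplicial sets $N_{<\ell}=N_{<\ell}(X)$ and $N_{\leq\ell}=N_{\leq \ell}(X)$ consist of the tuples with $L<\ell$ and $L\leq \ell$. Faces delete entries and degeneracies repeat them. For the intervals that we use, the definition from \cite{Iv} reads
\begin{align}
\SH^r_{n,[a,b)}(X)&=\Im\big(H_n(N_{<b},N_{<a-r})\to H_n(N_{<b+r},N_{<a})\big),\label{eq:SH}\\
\SH^r_{n,\{\ell\}}(X)&=\Im\big(H_n(N_{\leq \ell},N_{<\ell-r})\to H_n(N_{\leq \ell+r},N_{<\ell})\big).\label{eq:SHpoint}
\end{align}
The module $\SH^r_{n,I}$ is a subquotient of $\SH^0_{n,I}$, and $\SH^0_{n,\{\ell\}}=\MH_{n,\ell}$ is the magnitude homology.

Replacing $L(x)$ by $L(x)+d(x_p,x_0)$ we obtain $N^c_{<\ell}$ and $\CSH^r_{n,I}$. All statements and proofs in Subsections \ref{sub:top}--\ref{sub:split} also apply to this version, with loops in place of paths. In both versions, moving each entry of a $p$-simplex by at most $\eps$ changes its length by at most $2(p+1)\eps$.

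\subsection{The topological nerve}\label{sub:top}

Let $T_{<\ell}=T_{<\ell}(X)$ and $T_{\leq \ell}$ be the simplicial spaces with the same simplices as $N_{<\ell}$ and $N_{\leq \ell}$, topologised as subspaces of $X^{p+1}$. The homotopy colimit of $T_{<\ell}$ is modelled by the diagonal $D_\ell$ of its singular bisimplicial set. An $n$-simplex of $D_\ell$ is a continuous map $\sigma=(\sigma_0,\dots,\sigma_n):\Delta^n\to X^{n+1}$ with $L\circ\sigma<\ell$. The constant maps form a copy of $N_{<\ell}$. A relative of the next lemma for Vietoris thickenings is proved in \cite{Gi}.

\begin{lemma}\label{lemma:top}
The inclusion $N_{<\ell}\to D_\ell$ is a weak equivalence.
\end{lemma}
\begin{proof}
We have to deform a map from an $n$-disc to $|D_\ell|$, with boundary in $|N_{<\ell}|$, into $|N_{<\ell}|$. By compactness it is a map to the pair $(|D_{\ell'}|,|N_{<\ell'}|)$ for some $\ell'<\ell$. Choose $\eps>0$ with $4(n+2)\eps<\ell-\ell'$. Let $D'\subseteq D_{\ell'}$ consist of those $\sigma$ for which the image of each $\sigma_i$ lies in an open ball of radius $\eps$. By the theorem on small singular simplices, $D'\to D_{\ell'}$ is the diagonal of a levelwise weak equivalence. So we may assume that the disc lies in the $n$-skeleton of $D'$.

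Let $e_i$ denote the vertices of the standard simplex. For a $p$-simplex $\sigma$ and a monotone map $\alpha:[p]\to[1]$, let $h(\sigma,\alpha)_i$ be $\sigma_i$ if $\alpha(i)=1$, and the constant map with value $\sigma_i(e_i)$ if $\alpha(i)=0$. This formula commutes with simplicial operators and moves entries by less than $2\eps$. Hence it defines a homotopy $\mathrm{sk}_nD'\times\Delta^1\to D_\ell$. It joins the inclusion to a map into $N_{<\ell}$ and is stationary on $N_{<\ell'}$.
\end{proof}

\subsection{Marked paths}

Let $\FF$ be the poset of non-empty finite subsets of $(0,1)$. The order of $(0,1)$ defines a functor $u:\FF\to\Delta$ with $u(S)=[\,|S|-1\,]$. The following lemma is a form of Segal's unravelling construction \cite{Se}.

\begin{lemma}\label{lemma:cofinal}
For a simplicial space $T$ the map $\hocolim_{\FF^{op}}T_{u(S)}\to\hocolim_{\Delta^{op}}T$ is a weak equivalence. For a cosimplicial module $M$ the diagonal maps $M^p\to\prod_{|S|=p+1}M^p$ form a quasi-isomorphism, where the target has the \v{C}ech differential.
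\end{lemma}
\begin{proof}
The category $u\downarrow[n]$ is the face poset of a simplicial complex $\Theta_n$. Its vertex set is $(0,1)\times[n]$, and its simplices are the graphs of weakly monotone maps $S\to[n]$. Any finite subcomplex of $\Theta_n$ lies in a cone with apex $(t,n)$, where $t$ is close to $1$. So $\Theta_n$ is contractible, and the first claim is the cofinality theorem \cite[Th.~19.6.7]{Hi}.

It also follows that $[n]\mapsto C_*(\Theta_n)$ is a projective resolution of the constant cosimplicial module. So is the functor that sends $[n]$ to the unnormalised chains of $\Delta^n$. Applying $\mathrm{Hom}(-,M)$ to the evident map between these resolutions gives the second claim.
\end{proof}

Let $X\subseteq Y$, where $Y$ is a convex subset of a Banach space. Denote by $P$ the space of paths $[0,1]\to Y$ of class $W^{1,2}$ with the $W^{1,2}$-topology. The length is a continuous convex function on $P$. We set
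\begin{equation}
P_{<\ell}=\{\gamma\in P\mid \len\gamma<\ell\},\qquad
W_{<\ell}(X)=\{\gamma\in P_{<\ell}\mid \gamma([0,1])\cap X\neq\emptyset\}.
\end{equation}
For $A\subseteq P$ and $S\in\FF$ we set $A_S=\{\gamma\in A\mid\gamma(S)\subseteq X\}$. We define
\begin{equation}
E_{<\ell}(X)=\hocolim_{S\in \FF^{op}}\ (P_{<\ell})_S.
\end{equation}

\begin{lemma}\label{lemma:E}
There is a zigzag of weak equivalences $E_{<\ell}(X)\simeq N_{<\ell}(X)$, natural in $\ell$ and with respect to inclusions of subsets of $Y$.
\end{lemma}
\begin{proof}
Evaluation at $S$ is a map $(P_{<\ell})_S\to (T_{<\ell})_{u(S)}$, natural in $S$. It has a section $j_S$ with $\len j_S(x)=L(x)$, given by linear interpolation. A path is extended by constants outside $[\min S,\max S]$, and a loop is interpolated around the circle. By convexity of the length,
\begin{equation}\label{eq:linear}
\gamma_s=(1-s)\gamma+s\,j_S(\gamma|_S)
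\end{equation}
is a homotopy within $(P_{<\ell})_S$. So the evaluation is a homotopy equivalence. Now apply Lemmas \ref{lemma:cofinal} and \ref{lemma:top}.
\end{proof}

\subsection{Forgetting the marks}

\begin{theorem}\label{th:model}
For any subset $X$ of a convex set $Y$ in a Banach space, the canonical map $\pi:E_{<\ell}(X)\to W_{<\ell}(X)$ is a weak equivalence. Hence $N_{<\ell}(X)\simeq W_{<\ell}(X)$ naturally in $\ell$ and $X\subseteq Y$, and
\[
\SH^r_{n,[a,b)}(X)\cong\Im\big(H_n(W_{<b},W_{<a-r})\to H_n(W_{<b+r},W_{<a})\big).
\]
\end{theorem}
\begin{proof}
If $X$ is open in $Y$, the sets $(P_{<\ell})_{\{t\}}$ form an open cover of $W_{<\ell}(X)$, and the sets $(P_{<\ell})_S$ are their intersections. In this case $\pi$ is a weak equivalence by the theorem on homotopy colimits of open covers \cite{Se}, \cite[\S 2]{DI}.

In general let $U=X^\eps$ be the open $\eps$-neighbourhood of $X$ in $Y$. Assume that $2(n+2)\eps<\ell-\ell'$. We claim that the following holds for $F=E$ and for $F=W$.
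\begin{itemize}
\item[$(*)$] A disc of dimension at most $n$ in $F_{<\ell'}(U)$ with boundary in $F_{<\ell'}(X)$ can be deformed within $F_{<\ell}(U)$, relative to its boundary, into $F_{<\ell}(X)$.
\end{itemize}
As usual, it is enough to find a deformation during which the boundary stays in $F_{<\ell}(X)$.

By Lemma \ref{lemma:E} we can replace $E$ by $N$. Choose a map of sets $\rho:U\to X$ that is the identity on $X$ and moves points by less than $\eps$. The simplicial homotopy with simplices $(x_0,\dots,x_j,\rho(x_j),\dots,\rho(x_p))$ proves $(*)$.

Now let $z\mapsto\gamma_z$ be a disc in $W_{<\ell'}(U)$. The open sets $\{z: |\gamma_z(t)-x|<\eps\}$, where $t\in(0,1)$ and $x\in X$, cover the disc. Choose a finite subordinate partition of unity $\lambda_j$, with labels $(t_j,x_j)$, such that at most $n+1$ of the functions are non-zero at each point. The supports are compact, so after a small perturbation the $t_j$ are distinct. Set $\mu_j=\lambda_j/\max_i\lambda_i$. Let $\varphi:[0,1]\to[0,1]$ be a piecewise linear monotone surjection that equals $t_j$ on an interval $J_j$ of positive length.

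First we precompose $\gamma_z$ with $(1-s)\,\mathrm{id}+s\varphi$, $0\leq s\leq 1$. This preserves lengths and images. It is continuous, because these operators on $W^{1,2}$ are uniformly bounded and are continuous in $s$ on the dense set of $C^1$-paths. Then we use the homotopy
\[
\gamma_z(\varphi(t))+s\sum_j\mu_j(z)\,\beta_j(t)\,\big(x_j-\gamma_z(t_j)\big),\qquad 0\leq s\leq 1,
\]
where $\beta_j$ is the tent function of height $1$ supported on $J_j$. It only enlarges the image of each path, and adds at most $2(n+1)\eps$ to its length. At the end every path passes through some $x_j$. This proves $(*)$.

Fix $i\geq 0$ and a base point, and take $n=i+1$. For both $F$ we have $\pi_iF_{<\ell}(X)=\varinjlim_{\ell'<\ell}\pi_iF_{<\ell'}(X)$. Suppose that an $i$-sphere in $E_{<\ell'}(X)$ bounds a disc in $W_{<\ell'}(X)$. By the open case it bounds a disc in $E_{<\ell'}(U)$. For small $\eps$ it then bounds a disc in $E_{<\ell}(X)$ by $(*)$. This proves injectivity.

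Let $f$ be a based $i$-sphere in $W_{<\ell''}(X)$, where $\ell''<\ell'<\ell$, and let $\eps$ be small. By the open case and $(*)$ for $E$, there is a sphere $g$ in $E_{<\ell'}(X)$ such that $f$ and $\pi g$ are homotopic in $W_{<\ell'}(U)$. Applying $(*)$ for $W$ to the homotopy, we see that they are homotopic in $W_{<\ell}(X)$. This proves surjectivity.
\end{proof}

\subsection{A splitting theorem}\label{sub:split}

\begin{corollary}\label{cor:split}
Let $A$ and $B$ be non-empty closed subsets of a Banach space whose union is convex. Then for $\ell>0$ and $0<a<b$ the inclusions induce isomorphisms
\begin{align*}
\tilde H_n(N_{<\ell}(A\cap B))&\cong \tilde H_n(N_{<\ell}(A))\oplus\tilde H_n(N_{<\ell}(B)),\\
\SH^0_{n,[a,b)}(A\cap B)&\cong \SH^0_{n,[a,b)}(A)\oplus \SH^0_{n,[a,b)}(B).
\end{align*}
\end{corollary}
\begin{proof}
Take $Y=A\cup B$. A segment from $A$ to $B$ meets $A\cap B$, and therefore $A^\eps\cap B^\eps=(A\cap B)^\eps$. The open sets $W_{<\ell}(A^\eps)$ and $W_{<\ell}(B^\eps)$ cover the convex set $P_{<\ell}$. Since paths are connected, their intersection is $W_{<\ell}(A^\eps\cap B^\eps)$. The Mayer--Vietoris sequence gives the first isomorphism for the $\eps$-neighbourhoods.

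For $X=A$, $B$ and $A\cap B$, the map $\rho$ from the previous proof shows that the kernel and cokernel of $H_n(N_{<\ell}(X))\to H_n(N_{<\ell}(X^\eps))$ are killed by increasing $\ell$ by $2(n+2)\eps$. Since $\eps$ is arbitrary, the kernel and cokernel of the first map of the statement are killed by any increase of $\ell$. Each of their elements comes from a smaller value of $\ell$, so they vanish. The second isomorphism follows by the five lemma.
\end{proof}

\subsection{Relation to symplectic homology}

In this subsection the coefficients are $\ZZ/2$. Let $K\subseteq T^*\RR^m$ be a non-empty compact set whose fibres $K_q$ are convex, and let $Q$ be its projection to $\RR^m$. For a $W^{1,2}$-loop $\gamma$ in $\RR^m$ set $\len_K\gamma=\int\max_{p\in K_{\gamma(t)}}p\cdot\dot\gamma(t)\,dt$ if $\gamma$ lies in $Q$, and $\len_K\gamma=-\infty$ otherwise. Let $\Lambda^a=\{\gamma\mid \len_K\gamma<a\}$. Irie \cite[\S 3]{Ir2} proved that there are isomorphisms
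\begin{equation}\label{eq:irie}
\Symp^{[a,b)}_*(K)\cong H_*(\Lambda^b,\Lambda^a),
\end{equation}
natural in $a<b$.

\begin{theorem}\label{th:symplectic}
Equip $\RR^m$ with a norm with dual unit ball $B^*$. Let $Q\subseteq \RR^m$ be non-empty and compact, and set $X=\RR^m\setminus Q$. Then there are isomorphisms, natural in $0<a<b$,
\[
\Symp^{[0,b)}_{n+1}(Q\times B^*)\cong\tilde H_n(N^c_{<b}(X)),\qquad
\Symp^{[a,b)}_{n+1}(Q\times B^*)\cong\CSH^0_{n,[a,b)}(X).
\]
If $Q$ is a convex body, the same holds with $X=\partial Q$.
\end{theorem}
\begin{proof}
We use the loop versions of $P$ and $W$, with $Y=\RR^m$. For $K=Q\times B^*$ the set $\Lambda^0$ is the open set of loops that meet $X$, and $\Lambda^b=\Lambda^0\cup P_{<b}$. The set $P_{<b}$ is open and convex. Hence there are quasi-isomorphisms, natural in $b>0$,
\[
C_*(\Lambda^b,\Lambda^0)\simeq C_*(P_{<b},W_{<b}(X))\simeq \tilde C_{*-1}(W_{<b}(X))\simeq\tilde C_{*-1}(N^c_{<b}(X)).
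\]
The first is excision and the last is Theorem \ref{th:model}. Together with \eqref{eq:irie} they give both isomorphisms.

The homotopy type of $N^c_{<b}$ does not change under completion \cite{IX}, so $X$ can be replaced by its closure $\bar X$. If $Q$ is convex, then $N^c_{<b}(Q)$ is contractible by Theorem \ref{th:model} with $Y=Q$. It remains to apply Corollary \ref{cor:split} to $Q$ and $\bar X$.
\end{proof}

By the stability theorem of \cite{IX}, it follows that for a convex body $Q$ the distance matrix of an $\eps$-net in $\partial Q$ determines the persistence module $\Symp_{n+1}^{[0,\,\cdot\,)}(Q\times B^*)$ up to an interleaving of size $C_n\eps$, where $C_n$ depends only on $n$.

\section{Cohomology of a level}\label{sec:level}

From now on the coefficients lie in a field $\KK$. In this section $X$ is a compact smooth manifold, possibly with boundary, equipped with a metric that induces its topology.

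\subsection{Level cohomology}

Level sets of $L$ may be wild, so we use Alexander--Spanier cochains $\bar C^*$ and cohomology $\bar H^*$ (see \cite[Ch.~6]{Sp}, \cite{Br}). All spaces to which we apply them are metrizable. On such a space $O\mapsto\bar C^q(O)$ is a flabby sheaf, and subspaces are taut. The theory is homotopy invariant, and it agrees naturally with singular cohomology on manifolds and on discrete spaces. The cohomology of a simplicial space $T$ is the total cohomology of the double complex $\bar C^q(T_p)$. For $\ell\geq 0$ we set
\begin{equation}
\HH^n_\ell=\HH^n_\ell(X)=\bar H^n(T_{\leq \ell},T_{<\ell}).
\end{equation}
This is a version of magnitude cohomology that takes the topology of $X$ into account. In particular $\HH^n_0=H^n(X)$. The sets $(T_{<\ell+\eps})_p$ form a basis of neighbourhoods of $(T_{\leq\ell})_p$. So tautness and Lemma \ref{lemma:top} give
\begin{equation}\label{eq:limit}
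\HH^n_\ell\cong\varinjlim_{\eps\to0+}H^n(N_{<\ell+\eps},N_{<\ell}).
\end{equation}

\begin{lemma}\label{lemma:levels}
Let $0\leq a<b$.
\begin{enumerate}
\item If $\HH^n_s=0$ for all $s\in[a,b)$, then $H_n(N_{<b},N_{<a})=0$.
\item Let $\ell\in[a,b)$, and assume that $\HH^j_s=0$ for $j\leq n+1$ and $s\in[a,b)\setminus\{\ell\}$. Then the natural maps between the groups $H_n(N_{<b'},N_{<a'})$, where $a\leq a'\leq \ell<b'\leq b$, are isomorphisms, and the dual of each of these groups is $\HH^n_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $z\in H_n(N_{<b},N_{<a})$. Let $\ell$ be the infimum of those $s\in[a,b]$ for which $z$ comes from $H_n(N_{<s},N_{<a})$. Chains are finite sums, so $\ell<b$. The image of $z$ in $H_n(N_{<b},N_{<\ell})$ comes from $H_n(N_{<\ell+\eps},N_{<\ell})$ for every small $\eps>0$. By \eqref{eq:limit} it is annihilated by all cohomology classes, so it is zero. Hence $z$ comes from $H_n(N_{<\ell},N_{<a})$. If $\ell>a$, it would also come from a level below $\ell$. So $\ell=a$ and $z=0$.

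(2) This follows from (1), the exact sequences of triples and \eqref{eq:limit}.
\end{proof}

\subsection{Stationary tuples}

Let $T^+_yX$ be the tangent space at an interior point $y$, and the inward closed half-space at a boundary point. A vector at $x\in X^{p+1}$ is \emph{admissible} if it lies in $\prod_iT^+_{x_i}X$.

Assume that we are given a function $L'(x;v)$ on the tangent bundle of $X^{p+1}$ with the following properties: it is upper semicontinuous, it is sublinear in $v$, and it bounds from above the upper right derivative of $L$ along any smooth curve with initial velocity $v$. We call $x$ \emph{stationary} if $L'(x;v)\geq0$ for all admissible $v$.

\begin{lemma}\label{lemma:deformation}
The stationary tuples form a closed subset of $X^{p+1}$. If a simplicial subspace $T_{<\ell}\subseteq T'\subseteq T_{\leq\ell}$ contains all stationary tuples of length $\ell$, then $\HH^*_\ell\cong\bar H^*(T',T_{<\ell})$.
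\end{lemma}
\begin{proof}
Let $v$ be admissible and $L'(x;v)<0$. Extend $v$ to a vector field that is constant in a product of charts. Near $x$ this field is admissible and $L'$ is negative on it. So the set of non-stationary tuples is open.

Glue such fields by a locally finite partition of unity on this open set. Multiply the summands by positive constants, so small that the sum $\xi$ extends smoothly by zero to $X^{p+1}$. The field $\xi$ is admissible, so its forward flow is defined on $X^{p+1}$. This flow fixes the stationary tuples. By sublinearity, it strictly decreases $L$ on all other tuples. Therefore it preserves $T'_p$, and its time-one map is a homotopy inverse of the inclusion $T'_p\to(T_{\leq\ell})_p$.
\end{proof}

\subsection{Removing degenerate simplices}

For a compact set $B\subseteq X^{p+1}$ of tuples of length $\ell$ we set
\begin{equation}
\Phi^q(B)=\bar H^q\big((T_{<\ell})_p\cup B,\,(T_{<\ell})_p\big).
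\end{equation}
The relative cochains here are the cochains supported on $B$. So they can be computed in any neighbourhood of $B$, and they are additive with respect to finite disjoint unions of compact sets. For a monotone surjection $s:[p]\to[k]$ we denote by $s^*:X^{k+1}\to X^{p+1}$ the corresponding degeneracy.

\begin{lemma}\label{lemma:normalise}
Let $B\subseteq X^{k+1}$ be a compact set of tuples of length $\ell>0$, all of whose faces have length less than $\ell$. Let $T^B$ be the union of $T_{<\ell}$ and all the sets $s^*B$. Assume that every $s^*$ induces an isomorphism $\Phi^*(s^*B)\to\Phi^*(B)$. Then $\bar H^n(T^B,T_{<\ell})\cong\Phi^{n-k}(B)$.
\end{lemma}
\begin{proof}
A face of $s^*c$ is a degeneracy either of $c$ or of a face of $c$, so $T^B$ is a simplicial subspace. Tuples from $B$ have no consecutive repetitions, so the sets $s^*B$ are disjoint. The spectral sequence of the double complex has $E_1^{p,q}=\bigoplus_{s:[p]\to[k]}\Phi^q(s^*B)$. A codegeneracy of this cosimplicial vector space maps the summands of those $s$ that factor through it isomorphically onto its target, and kills the other summands. So the common kernel of the codegeneracies is $\Phi^q(B)$ for $p=k$, and zero for $p\neq k$. The normalisation theorem shows that $E_2$ consists of this one column.
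\end{proof}

\section{Billiard trajectories}

In this section $X\subseteq\RR^m$ is a compact smooth submanifold, possibly with boundary, with the Euclidean distance. Its components may have different dimensions. We denote by $\Int X$ its interior in $\RR^m$.

The function $L$ is convex on $(\RR^m)^{p+1}$. We take as $L'(x;v)$ its one-sided directional derivative, which has the properties required in Section \ref{sec:level}.

\subsection{Trajectories}\label{sub:trajectories}

For a tuple $c=(c_0,\dots,c_k)\in X^{k+1}$ with $k\geq 1$ and $c_{i-1}\neq c_i$ we set
\begin{equation}
u_i=\frac{c_i-c_{i-1}}{|c_i-c_{i-1}|},\qquad u_0=u_{k+1}=0,\qquad g_i=u_i-u_{i+1}.
\end{equation}
Then $L$ is smooth at $c$, and $g_i$ is its gradient with respect to $c_i$. We call $c$ a \emph{polygon} if $g_i\ne 0$ for all $i$.

A tuple $x$ of positive length traces a broken line. The endpoints and corners of this line form a polygon, the \emph{frame} of $x$ in the terminology of \cite{KY}. A face of $x$ is either shorter than $x$ or has the same frame.

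A polygon is stationary if and only if
\begin{equation}\label{eq:reflection}
g_i\cdot v\geq0\quad\text{for all $i$ and all } v\in T^+_{c_i}X.
\end{equation}
A tuple $x$ of positive length is stationary if and only if its frame is. Indeed, moving the entries of $x$ at one vertex of the frame together gives \eqref{eq:reflection}. Conversely, the projection onto a set of entries that form the frame does not increase $L$, and preserves the value of $L$ at $x$.

A \emph{trajectory} is a stationary polygon that does not meet $\Int X$. If $\dim X=m$, condition \eqref{eq:reflection} says that $c_i\in\partial X$ and that $g_i$ is a positive multiple of the inward normal. This is the law of reflection for $0<i<k$, and orthogonality for $i=0,k$.

Set $\Sigma_i=\partial X$ if $c_i\in\partial X$, and $\Sigma_i=X\setminus\partial X$ otherwise. A trajectory $c$ is a critical point of $L$ on $\Sigma=\prod_i\Sigma_i$. We call it \emph{non-degenerate} if
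\begin{itemize}
\item[(a)] its open segments are disjoint from $X$;
\item[(b)] $g_i$ is not orthogonal to $T_{c_i}X$ whenever $c_i\in\partial X$;
\item[(c)] the Hessian of $L|_\Sigma$ at $c$ is non-degenerate.
\end{itemize}
Condition (b) is automatic if $\dim X=m$ or $\partial X=\emptyset$. We denote the index of the Hessian by $\ind c$, and set $\deg c=k+\ind c$.

\begin{lemma}\label{lemma:local}
Let $c$ be a non-degenerate trajectory and $x=s^*c$. Then $x$ is an isolated stationary tuple, and $s^*$ induces an isomorphism $\Phi^*(\{x\})\cong\Phi^*(\{c\})$. This graded space is one-dimensional and lies in degree $\ind c$. If $\ind c=0$, then $x$ is a strict local minimum of $L$.
\end{lemma}
\begin{proof}
Let $v$ be admissible at $x$. The derivative $L'(x;v)$ is a sum over the vertices $c_i$. If $v_1,\dots,v_e$ are the components of $v$ in the block $s^{-1}(i)$, the corresponding summand is
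\begin{multline}\label{eq:sharp}
u_i\cdot v_1+\sum_j|v_{j+1}-v_j|-u_{i+1}\cdot v_e\\
\geq\ \frac12\, g_i\cdot(v_1+v_e)+\Big(1-\frac{|u_i+u_{i+1}|}{2}\Big)\sum_j|v_{j+1}-v_j|.
\end{multline}
We have $|u_i+u_{i+1}|<2$, because $u_i\neq u_{i+1}$. By \eqref{eq:reflection} and (b), it follows that $L'(x;v)>0$ unless $v$ is tangent to $s^*\Sigma$.

Choose a chart of $X$ at each $c_i$, modelled on a vector space or a half-space. In the product chart at $x$, the manifold $X^{p+1}$ is a convex cone and $s^*\Sigma$ is a linear subspace of it. So a neighbourhood of $x$ has a smooth parametrisation $\psi(z,w)$. Here $z$ runs over a small ball in a vector space, $w$ runs over a small ball in a closed convex cone, and $s^*\Sigma$ is given by $w=0$.

Set $y=\psi(z,w)$ and $y^0=\psi(z,0)$. The left-hand side of \eqref{eq:sharp} computes $L'$ at all points of $s^*\Sigma$ near $x$, and depends continuously on the point. Hence there is $\kappa>0$ such that $L'(y^0;\partial_w\psi(z,0)w)\geq2\kappa|w|$ for all small $z$. Convexity of $L$ gives
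\[
L'(y;y^0-y)\leq L(y^0)-L(y)\leq -L'(y^0;y-y^0)\leq-2\kappa|w|+O(|w|^2).
\]
The admissible vector $-\partial_w\psi(z,w)w$ differs from $y^0-y$ by $O(|w|^2)$. So, after shrinking the neighbourhood, the derivative of $L$ along this vector is at most $-\kappa|w|$.

It follows that all stationary tuples near $x$ lie in $s^*\Sigma$, where $x$ is isolated by (c). It also follows that the contraction $\psi(z,tw)$ decreases $L$ as $t$ goes from $1$ to $0$. Therefore $\Phi^*(\{x\})$ can be computed after restriction to $s^*\Sigma$. The map $s^*:\Sigma\to s^*\Sigma$ is a diffeomorphism that preserves $L$, so the remaining claims follow from the Morse lemma.
\end{proof}

\subsection{Cancellation of the other stationary polygons}

Fix $\ell>0$. For a set $Z$ of polygons of length $\ell$, let $T[Z]$ be the simplicial subspace of $T_{\leq\ell}$ that consists of $T_{<\ell}$ and of the tuples whose frame lies in $Z$.

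The function $L$ has many stationary polygons that pass through $\Int X$, and we make no assumptions about them. The path space shows that they contribute nothing.

\begin{proposition}\label{prop:ghost}
If every polygon of $Z$ meets $\Int X$, then $\bar H^*(T[Z],T_{<\ell})=0$.
\end{proposition}
\begin{proof}
We use the notation of Section \ref{sec:model} with $Y=\RR^m$. For $A\subseteq P$ let $\EE(A)$ be the total complex of $\prod_{|S|=p+1}\bar C^q(A_S)$. Let $P[Z]\subseteq P$ consist of $P_{<\ell}$ and of all weakly monotone parametrisations of polygons from $Z$.

\emph{Step 1.} The evaluation $P[Z]_S\to T[Z]_{u(S)}$ is a homotopy equivalence with inverse $j_S$. Indeed, if $L(\gamma|_S)<\ell$, the paths \eqref{eq:linear} have length less than $\ell$ for $s>0$. If $L(\gamma|_S)=\ell$, then any path of length at most $\ell$ that agrees with $\gamma$ on $S$ is a weakly monotone parametrisation of the frame of $\gamma|_S$. This applies to $\gamma$ and to all the paths \eqref{eq:linear}. By Lemma \ref{lemma:cofinal}, it is now enough to prove that the restriction $\EE(P[Z])\to\EE(P_{<\ell})$ is a quasi-isomorphism.

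\emph{Step 2.} Let $G\subseteq P$ be the open set of paths that meet $\Int X$. Set $A=G\cap P[Z]$ and $A'=G\cap P_{<\ell}$. The sets $A$ and $P_{<\ell}$ form an open cover of $P[Z]$ with intersection $A'$. So the surjections $\EE(P[Z])\to\EE(P_{<\ell})$ and $\EE(A)\to\EE(A')$ have isomorphic kernels.

\emph{Step 3.} For any $B\subseteq G$ the restriction map $\bar C^*(B)\to\EE(B)$ is a quasi-isomorphism. To see this, note that $O\mapsto\bar C^*(O)$ and $O\mapsto\EE(O)$ are bounded below complexes of flabby sheaves on $B$. So it is enough to check the claim on small open sets $O$. For such a set there is $t\in(0,1)$ with $\gamma(t)\in\Int X$ for all $\gamma\in O$. Then $O_{\{t\}}=O$ and $O_{S\cup\{t\}}=O_S$ for all $S$. Insertion of $t$ is therefore a contraction of the augmented \v{C}ech complex.

\emph{Step 4.} It remains to show that the inclusion $A'\to A$ is a homotopy equivalence. The function $\theta(\gamma)=\max_t\mathrm{dist}(\gamma(t),\RR^m\setminus X)$ is continuous and positive on $G$. The homotopy
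\[
\gamma\longmapsto\Big(1-\frac{s\,\theta(\gamma)}{2(\theta(\gamma)+\|\gamma\|_\infty)}\Big)\gamma,\qquad 0\leq s\leq1,
\]
moves the points of $\gamma$ by at most $\theta(\gamma)/2$, so it preserves $G$. For $s>0$ it multiplies the length by a factor less than one, so it takes $A$ into $A'$.
\end{proof}

\subsection{Spectral homology of a submanifold}

\begin{theorem}\label{th:billiards}
Let $0<a<b$ and $r\geq0$.
\begin{enumerate}
\item If no trajectory with at most $n$ segments has length in $[a,b)$, then $\SH^r_{n,[a,b)}(X)=0$.
\item Assume that $r<a$, and that the trajectories with at most $n+1$ segments and length in $[a-r,b+r)$ are non-degenerate and have the same length $\ell\in[a,b)$. Then there are finitely many of them, and $\dim\SH^r_{n,[a,b)}(X)$ is the number of those that have degree $n$.
\item If in addition $r>0$, then the trajectories of length $\ell$ and index $0$ with $n$ segments form a basis of $\SH^r_{n,\{\ell\}}(X)$.
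\end{enumerate}
\end{theorem}
\begin{proof}
For any $\ell>0$ let $Z$ be the set of stationary polygons of length $\ell$, and let $Z'\subseteq Z$ consist of those that meet $\Int X$. By Lemma \ref{lemma:deformation} and Proposition \ref{prop:ghost},
\[
\HH^n_\ell\cong\bar H^n(T[Z],T_{<\ell})\cong\bar H^n(T[Z],T[Z']).
\]

(1) If there is no trajectory of length $\ell$ with at most $n$ segments, then $T[Z]_p=T[Z']_p$ for $p\leq n$. Hence $\HH^n_\ell=0$. By Lemma \ref{lemma:levels}(1) we get $\SH^0_{n,[a,b)}=0$, and $\SH^r_{n,[a,b)}$ is a subquotient of this space.

(2) Let $\mathcal T$ be the set of trajectories of length $\ell$ with at most $n+1$ segments, and let $p\leq n+1$. The stationary tuples in $X^{p+1}$ of length $\ell$ whose broken line misses $\Int X$ form a compact set. By (a) they are the tuples $s^*c$ with $c\in\mathcal T$. By Lemma \ref{lemma:local} they are isolated among all stationary tuples. So there are finitely many of them, and the restriction
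\[
\bar C^*(T[Z]_p,(T_{<\ell})_p)\to\bar C^*(T[Z']_p,(T_{<\ell})_p)\oplus\bigoplus_{c\in\mathcal T}\bar C^*(T[\{c\}]_p,(T_{<\ell})_p)
\]
is an isomorphism. The columns with $p>n+1$ do not affect $\bar H^n$. Using Proposition \ref{prop:ghost} we get
\begin{equation}\label{eq:sum}
\HH^n_\ell\cong\bigoplus_{c\in\mathcal T}\bar H^n(T[\{c\}],T_{<\ell}).
\end{equation}
By Lemmas \ref{lemma:normalise} and \ref{lemma:local}, the summand of $c$ is $\KK$ if $\deg c=n$, and zero otherwise. By the proof of (1), we have $\HH^j_s=0$ for $j\leq n+1$ and $s\in[a-r,b+r)\setminus\{\ell\}$. Lemma \ref{lemma:levels}(2) shows that the map in \eqref{eq:SH} is an isomorphism between spaces whose dual is $\HH^n_\ell$.

(3) The map $H_n(N_{\leq\ell},N_{<\ell-r})\to\MH_{n,\ell}$ is surjective, because $H_{n-1}(N_{<\ell},N_{<\ell-r})=0$. The map $H_n(N_{<\ell+r},N_{<\ell})\to H_n(N_{\leq\ell+r},N_{<\ell})$ is injective, because its composite with the map to $H_n(N_{<b+r},N_{<\ell})$ is an isomorphism. So \eqref{eq:SHpoint} becomes
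\[
\SH^r_{n,\{\ell\}}\cong\Im\big(\MH_{n,\ell}\to H_n(N_{<\ell+r},N_{<\ell})\big).
\]
By \cite[\S 5.1]{KY}, for $X\subseteq \RR^m$ the space $\MH_{n,\ell}(X)$ has a basis formed by the polygons $c$ of length $\ell$ with $n$ segments whose open segments miss $X$.

Suppose that such a polygon $c$ is not a local minimum of $L$. Choose $c'$ close to $c$ with $L(c')<\ell$. The prism $\sum_j(-1)^j(c_0,\dots,c_j,c'_j,\dots,c'_n)$ lies in $N_{<\ell+r}$. The prisms over the faces of $c$ lie in $N_{<\ell}$, since these faces are shorter than $\ell$. So the image of $c$ is zero.

The remaining basis elements are local minima. They are exactly the trajectories of index $0$, by Lemma \ref{lemma:local}. For such a trajectory $c$ the points $s^*c$ are isolated in $T[\{c\}]_p$. Hence the pair $(T[\{c\}],T_{<\ell})$ has the cochains of $(\Delta^n,\partial\Delta^n)$, and the generator of its cohomology is non-zero on the cycle $c$. By \eqref{eq:sum} there are classes in $\HH^n_\ell$ dual to these cycles, so their images are linearly independent.
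\end{proof}

\begin{corollary}\label{cor:barcode}
Assume that all trajectories are non-degenerate. Then for each $n$ the persistence module $\ell\mapsto H_n(N_{<\ell}(X))$ has a finite barcode, and $\dim H_n(X)$ of its bars begin at $0$. For $\ell>0$ the number of trajectories of length $\ell$ and degree $n$ equals
\[
\#\{\text{bars of degree $n$ beginning at $\ell$}\}+\#\{\text{bars of degree $n-1$ ending at $\ell$}\}.
\]
\end{corollary}
\begin{proof}
If $c_1\in X$ is close to $c_0$, then $c_1-c_0=v+O(|v|^2)$ with $v\in T^+_{c_0}X$, uniformly in $c_0$. This gives $g_0\cdot v<0$, which contradicts \eqref{eq:reflection}. So the lengths of trajectories are bounded away from zero. The compactness argument from (2) now shows that there are finitely many trajectories with a given number of segments. The claims follow from Theorem \ref{th:billiards}, Lemma \ref{lemma:levels}(2) at $\ell=0$, and the exact sequence of the pair $(N_{<\ell+\eps},N_{<\ell})$.
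\end{proof}

A hypersurface has empty interior, so our definition allows its trajectories to cross it. Such trajectories can be discarded.

\begin{corollary}\label{cor:hypersurface}
If $X$ is a closed hypersurface, then parts (1) and (2) of Theorem \ref{th:billiards} remain true when only the trajectories lying in the closure of one component of $\RR^m\setminus X$ are taken into account.
\end{corollary}
\begin{proof}
Colour the components of $\RR^m\setminus X$ with two colours so that adjacent components have different colours. This presents a large closed ball as $A\cup B$, where $A$ and $B$ are compact $m$-dimensional submanifolds with $A\cap B=X$. A trajectory of $A$ or $B$ has no vertex on the boundary of the ball, since an adjacent segment would leave the ball. So the trajectories of $A$ and of $B$ together are the trajectories from the statement. Apply Corollary \ref{cor:split}.
\end{proof}

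\begin{remark}
For billiards bounded by a closed hypersurface, non-degeneracy is a generic condition. A trajectory traversed forth and back is a periodic billiard ray. Petkov and Stoyanov \cite{PS} proved that, for a residual set of embeddings of the hypersurface, all periodic rays are non-degenerate and have no tangent segments. We do not use this result.
\end{remark}

\begin{example}\label{ex:arc}
Let $X$ be a closed arc of the unit circle, longer than a semicircle, with endpoints $x\neq y$. A polygon of length less than $2$ lies in a disc of radius less than $1$, so its vertices lie in an open semicircle. At the two extreme vertices in this semicircle the vector $g_i$ is not normal to the circle. For a trajectory these vertices must therefore be $x$ and $y$.

So the trajectories of length less than $2$ are $(x,y,x,\dots)$ and $(y,x,y,\dots)$. They are non-degenerate and have index $0$. For $0<\ell=n|x-y|<2$ and small $r>0$ we get $\SH^r_{n,\{\ell\}}(X)\cong\KK^2$. For $n=1$ these are the classes found in \cite{Iv}.
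\end{example}

\section{Riemannian manifolds}

In this section $M$ is a closed connected Riemannian manifold of dimension $m\geq1$ with its intrinsic distance.

\subsection{Balanced chains}

For $x\neq y$ consider the pairs formed by the initial and final unit velocities of the minimal geodesics from $x$ to $y$. Let $\Gamma(x,y)\subseteq T_xM\times T_yM$ be their convex hull. We also set $\Gamma(x,x)=\{(\xi,\xi): |\xi|\leq1\}$.

A \emph{balanced chain} with $k\geq 1$ links is a tuple $(c_0,\dots,c_k)$ with $c_{i-1}\ne c_i$ for which there are vectors $\xi_i\in T_{c_i}M$ such that
\begin{equation}\label{eq:balanced}
\xi_0=0,\qquad\xi_k=0,\qquad(\xi_{i-1},\xi_i)\in\Gamma(c_{i-1},c_i).
\end{equation}
Let $B_{k,\ell}\subseteq M^{k+1}$ be the set of balanced chains of length $\ell$.

\begin{lemma}\label{lemma:links}
Consecutive points of a balanced chain are joined by at least two minimal geodesics. Each link has length at least $\inj M$, and each face of the chain is shorter than the chain.
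\end{lemma}
\begin{proof}
Euclidean balls are strictly convex, and a geodesic is determined by its velocity at one point. So for $(\xi,\eta)\in\Gamma(x,y)$ we have $|\xi|=1$ if and only if $|\eta|=1$. Since $\xi_0=0$, all $\xi_i$ have norm less than $1$. This proves the first claim, and the bound on the length of a link follows.

Deleting an endpoint shortens the chain. If deleting an inner point $c_i$ preserved the length, every minimal geodesic from $c_{i-1}$ to $c_i$ would continue smoothly into a fixed minimal geodesic from $c_i$ to $c_{i+1}$. It would then be unique.
\end{proof}

\begin{theorem}\label{th:riemannian}
For $\ell>0$ the sets $B_{k,\ell}$ are compact, and
\[
\HH^n_\ell(M)\cong\bigoplus_{k\geq1}\Phi^{n-k}(B_{k,\ell}).
\]
Moreover, the following holds.
\begin{enumerate}
\item If $a>0$ and $\SH^r_{n,[a,b)}(M)\neq0$, then there is a balanced chain with length in $[a,b)$ and $k$ links, where $k\leq n\leq k+m(k+1)$.
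\item $H_*(N_{<\ell}(M))\cong H_*(M)$ for $0<\ell\leq\inj M$.
\item $H_n(N_{<\ell}(M))=0$ for $n\geq(m+1)\lceil\ell/\inj M\rceil$.
\end{enumerate}
\end{theorem}
\begin{proof}
Set
\[
L'(x;v)=\sum_i\ \max_{(\xi,\eta)\in\Gamma(x_{i-1},x_i)}(\eta\cdot v_i-\xi\cdot v_{i-1}).
\]
This function is upper semicontinuous, because $\Gamma$ has a compact graph. It bounds the upper derivative of $L$ by the first variation formula. As a function of $v$ it is the support function of a compact convex set, and $x$ is stationary if and only if this set contains $0$. This is the system \eqref{eq:balanced} for $x$.

So the stationary tuples of length $\ell$ are the points of the sets $s^*B_{k,\ell}$. These sets are disjoint. They are compact, because the stationary tuples form a closed set and links have length at least $\inj M$. By Lemmas \ref{lemma:links} and \ref{lemma:deformation} and by additivity,
\[
\HH^n_\ell\cong\bigoplus_k\bar H^n(T^{B_{k,\ell}},T_{<\ell}).
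\]

We check the hypothesis of Lemma \ref{lemma:normalise}. For $s:[p]\to[k]$ let $O\subseteq M^{p+1}$ be the open set of tuples in which consecutive entries within each block $s^{-1}(i)$ are at distance less than $\inj M$. In one block, slide the last entry along the minimal geodesic to its predecessor. Then slide these two entries together to the entry before them, and so on. Repeat this for each block. This is a strong deformation retraction of $O$ onto $s^*M^{k+1}$. At each stage one link is shortened, and the only other link that can change grows by at most the same amount. So $L$ does not increase, and $\Phi^*(s^*B_{k,\ell})\cong\Phi^*(B_{k,\ell})$. The formula for $\HH^n_\ell$ follows.

If $B_{k,\ell}\neq\emptyset$, then $(T_{<\ell})_k$ is a proper open subset of a connected manifold of dimension $m(k+1)$. So it has no cohomology in degrees $\geq m(k+1)$. By tautness, no subset of this manifold has cohomology in degrees $>m(k+1)$. Hence $\Phi^q(B_{k,\ell})=0$ unless $0\leq q\leq m(k+1)$.

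A balanced chain of length less than $\ell$ has $k+1\leq\lceil\ell/\inj M\rceil$. Now (1), (2) and (3) follow from Lemma \ref{lemma:levels} and the equality $\HH^*_0=H^*(M)$.
\end{proof}

\subsection{Rank one symmetric spaces}

Let $M$ be a round sphere, or a projective space over the reals, the complex numbers, the quaternions or the octonions, with its standard metric. We use two properties of these spaces: they are symmetric, and their injectivity radius equals their diameter $\delta$.

\begin{theorem}\label{th:cross}
Let $k\geq 0$ and $k\delta<\ell\leq(k+1)\delta$. Then $N_{<\ell}(M)$ is weakly equivalent to the join $M^{*(k+1)}$ of $k+1$ copies of $M$.
\end{theorem}
\begin{proof}
For a tuple $x$ set $d_i=d(x_{i-1},x_i)$. Let $J\subseteq T_{<\ell}$ be the simplicial subspace of tuples with at most $k$ non-zero $d_i$. We first show that this inclusion is a levelwise weak equivalence. By passing to a union, we can assume that $\ell<(k+1)\delta$.

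Choose a homotopy $h_t:[0,\delta]\to[0,\delta]$ such that $h_0=\mathrm{id}$, $h_t(s)\leq s$, $h_t=\mathrm{id}$ on a fixed neighbourhood of $\delta$, and $h_1=0$ on $[0,\ell/(k+1)]$. Fix $i$. If $0<d_i<\delta$, there is a unique minimal geodesic from $x_{i-1}$ to $x_i$. Apply to $x_i,\dots,x_p$ the transvection along this geodesic that moves $x_i$ towards $x_{i-1}$ by $d_i-h_t(d_i)$. If $d_i\in\{0,\delta\}$, leave the tuple unchanged. This defines a continuous homotopy on $M^{p+1}$. Since a transvection is an isometry, it replaces $d_i$ by $h_t(d_i)$ and does not change the other $d_j$.

Perform these homotopies for $i=1,\dots,p$ in turn. The result preserves $(T_{<\ell})_p$ and $J_p$. It takes $(T_{<\ell})_p$ into $J_p$, because at most $k$ of the numbers $d_i$ exceed $\ell/(k+1)$. So the inclusion is a levelwise homotopy equivalence.

The space $M$ is a real algebraic set, so the degeneracies of $J$ are inclusions of compact semialgebraic sets and hence cofibrations. By Lemma \ref{lemma:top} we get $N_{<\ell}(M)\simeq|J|$. The space $|J|$ is a compact quotient of $M^{k+1}\times\Delta^k$. Write the points of $\Delta^k$ as $0=t_0\leq t_1\leq\dots\leq t_k\leq t_{k+1}=1$, and send $(x,t)$ to the step function equal to $x_i$ on $(t_i,t_{i+1})$. This identifies $|J|$ with the set of step functions $[0,1]\to M$ with at most $k$ jumps, equipped with the $L^1$-metric.

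The quotient map factors through a surjection $f:M^{*(k+1)}\to|J|$. The fibre of $f$ over a function with $j$ jumps consists of the multisets $\{t_1,\dots,t_k\}$ that contain the $j$ jump points. It is homeomorphic to $\Delta^{k-j}$. By Smale's theorem \cite{Sm}, a surjection from a compact connected polyhedron onto a compact metric space is a weak equivalence if its fibres are contractible polyhedra. So $f$ is a weak equivalence.
\end{proof}

\begin{corollary}
For the unit sphere, the reduced barcode of $N_{<\ell}(S^m)$ consists of the bars $(k\pi,(k+1)\pi]$ in degree $(k+1)(m+1)-1$, one for each $k\geq0$. If $k\geq1$ and $(k-1)\pi+r<a\leq k\pi<b\leq(k+1)\pi-r$, then
\[
\SH^r_{n,[a,b)}(S^m)\cong
\begin{cases}
\KK,& n=k(m+1)\ \text{ or }\ n=k(m+1)+m,\\
0,&\text{otherwise.}
\end{cases}
\]
\end{corollary}
\begin{proof}
The join of $k+1$ copies of $S^m$ is $S^{(k+1)(m+1)-1}$. The subspace $J$ does not depend on $\ell\in(k\pi,(k+1)\pi]$, so the inclusions of nerves are weak equivalences within this range. The formula follows from \eqref{eq:SH} and the exact sequence of a pair.
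\end{proof}

\end{document}
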